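\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cf}[2]{\langle #1\mid #2\rangle}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{sit}[defn]{}
\newtheorem{example}[defn]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}

\begin{document}
\title{A Repeated Row Factors the Adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Buchweitz and Leuschke that
the adjoint of a generic matrix of even size factors. Both of their
explicit matrix identities follow, over any commutative ring, from the
vanishing of a determinant with a repeated row or column. The proof
needs neither their derivations nor the irreducibility and rank
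arguments in G.~Bergman's later proof of existence.
\end{abstract}
\maketitle

\section{Determinants and Unit Vectors}

\begin{sit}
Let $R$ be a commutative ring and $U=(u_{ij})$ an $(n\times n)$--matrix
over $R$. We write $U^{T}$ for its transpose, $\adj(U)$ for its
classical adjoint, and $I_{t}(U)$ for the ideal of its
$(t\times t)$--minors, taken to be $R$ when $t\le 0$. The unit vectors
$e_{1},\ldots,e_{n}$ of $R^{n}$ will serve both as rows and as columns.
\end{sit}

\begin{sit}
For $i_{1}<\cdots<i_{t}$ and $j_{1}<\cdots<j_{t}$, delete from $U$ the
rows $i_{\nu}$ and the columns $j_{\nu}$, call the remaining matrix
$U'$, and put
$$
\cf{i_{1}\ldots i_{t}}{j_{1}\ldots j_{t}}
=(-1)^{i_{1}+\cdots+i_{t}+j_{1}+\cdots+j_{t}}\det(U')
\ \in I_{n-t}(U)\,,
$$
where $\det(U')=1$ if $t=n$. For other strings of indices, the symbol
is defined so as to be alternating in the $i$'s and in the $j$'s. In
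particular, it is zero if either string has a repetition. This is the
complementary minor
$[i_{1}\ldots i_{t}\;\widehat\mid\;j_{1}\ldots j_{t}](U)$ of
\cite{BL:2004} with its sign attached.
\end{sit}

\begin{example}
The symbol $\cf{i}{j}$ is the usual cofactor, that is, the entry of
$\adj(U)^{T}$ in position $(i,j)$.
\end{example}

The only preparation we need is the familiar way of writing a signed
minor as a determinant of full size.

\begin{lemma}
\label{lem:unit}
If $i_{1},\ldots,i_{t}$ are distinct, then
$\cf{i_{1}\ldots i_{t}}{j_{1}\ldots j_{t}}$ is the determinant of $U$
with each row $i_{\nu}$ replaced by $e_{j_{\nu}}$. If
$j_{1},\ldots,j_{t}$ are distinct, it is the determinant of $U$ with
each column $j_{\nu}$ replaced by $e_{i_{\nu}}$.
\end{lemma}

\begin{proof}
The first determinant, like the symbol, vanishes if two $j$'s agree and
changes sign when two $i$'s or two $j$'s are exchanged. So we may take
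both strings increasing. Moving the rows $i_{\nu}$ to the top and the
columns $j_{\nu}$ to the left takes
$\sum_{\nu}(i_{\nu}+j_{\nu}-2\nu)$ adjacent exchanges and produces
$\left(\begin{smallmatrix}\id_{t}&0\\ *&U'\end{smallmatrix}\right)$.
This proves the first claim, and the second is its transpose.
\end{proof}

\section{The Two Identities and the Factorizations}

A matrix $A=(a_{kl})$ is \emph{alternating} if $a_{lk}=-a_{kl}$ and
$a_{kk}=0$ for all $k,l$. The two theorems below are Theorems 2.1 and
2.3 of Buchweitz and Leuschke \cite{BL:2004}. We prove them the way one
usually proves $U\adj(U)=\det(U)\id_{n}$: an entry of the product is
read as a determinant in which one row or column of $U$ has been copied
into another.

\begin{theorem}
\label{thm:one}
Let $A$ be an alternating $(n\times n)$--matrix over $R$, and define
$B=(b_{ij})$ by
$$
b_{ij}=\sum_{k<l}a_{kl}\cf{kl}{ij}\ \in I_{1}(A)\cdot I_{n-2}(U)\,.
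$$
Then $B$ is alternating and
\begin{equation}
\label{eq:one}
\tag{$*$}
A\adj(U)^{T}=UB\,.
\end{equation}
When $\det(U)$ is a nonzerodivisor, no other matrix $B$ satisfies
\eqref{eq:one}.
\end{theorem}

\begin{proof}
The matrix $B$ is alternating because each $\cf{kl}{ij}$ is alternating
in $i,j$. By Lemma~\ref{lem:unit} and linearity in row $k$, the sum
$\sum_{m}u_{im}\cf{kl}{mj}$, for $k<l$, is the determinant of $U$ with
row $k$ replaced by row $i$ of $U$ and row $l$ replaced by $e_{j}$.
Therefore
$$
\sum_{m}u_{im}\cf{kl}{mj}=
\begin{cases}
\phantom{-}\cf{l}{j}&\text{if $i=k$ (row $k$ is unchanged),}\\
-\cf{k}{j}&\text{if $i=l$ (exchange rows $k$ and $l$),}\\
\phantom{-}0&\text{otherwise (rows $i$ and $k$ are equal).}
\end{cases}
$$
Multiply by $a_{kl}$ and sum over $k<l$ to get
$$
(UB)_{ij}=\sum_{l>i}a_{il}\cf{l}{j}-\sum_{k<i}a_{ki}\cf{k}{j}
=\sum_{m}a_{im}\cf{m}{j}=\big(A\adj(U)^{T}\big)_{ij}\,.
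$$
For uniqueness, note that \eqref{eq:one} determines
$\det(U)B=\adj(U)UB$.
\end{proof}

\begin{remark}
\label{rem:other}
Let $\widetilde B$ be the matrix that Theorem~\ref{thm:one} attaches to
$U^{T}$ and $A$. Since $\adj(U^{T})=\adj(U)^{T}$, we have
$A\adj(U)=U^{T}\widetilde B$. Transposing gives the version with $A$ on
the right,
$$
\adj(U)^{T}A=\widetilde BU\,.
$$
\end{remark}

The same argument, with three columns in place of two rows, handles a
second alternating factor.

\begin{theorem}
\label{thm:two}
Keep $A$ and $B$ as in Theorem~\ref{thm:one}, and let $A'=(a'_{pq})$ be
a second alternating $(n\times n)$--matrix over $R$. Define $r$ and
$C=(c_{im})$ by
\begin{align*}
r&=-\sum_{k<l,\ p<q}a_{kl}\cf{kl}{pq}a'_{pq}
&&\in I_{1}(A)\cdot I_{n-2}(U)\cdot I_{1}(A')\,,\\
c_{im}&=\sum_{k<l,\ p<q}a_{kl}\cf{klm}{pqi}a'_{pq}
&&\in I_{1}(A)\cdot I_{n-3}(U)\cdot I_{1}(A')\,.
\end{align*}
Then
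\begin{equation}
\label{eq:two}
\tag{$**$}
BA'=r\id_{n}+CU\,.
\end{equation}
\end{theorem}

\begin{proof}
For $k<l$ and $p<q$ we claim that, with $\delta$ the Kronecker symbol,
$$
\sum_{m}\cf{klm}{pqi}u_{mj}
=\delta_{ij}\cf{kl}{pq}-\delta_{pj}\cf{kl}{iq}-\delta_{qj}\cf{kl}{pi}\,.
$$
If $i=p$ or $i=q$, both sides are zero. Otherwise, by
Lemma~\ref{lem:unit} and linearity in column $i$, the left side is the
determinant of $U$ with columns $p,q,i$ replaced by $e_{k}$, $e_{l}$
and column $j$ of $U$. For $j=i$ this is $\cf{kl}{pq}$. For $j=p$ or
$j=q$, exchanging columns $i$ and $j$ shows that it is $-\cf{kl}{iq}$
or $-\cf{kl}{pi}$, respectively. For any other $j$, columns $i$ and $j$
are equal. This proves the claim.

Multiply by $a_{kl}a'_{pq}$ and sum over $k<l$ and $p<q$. As $B$ and
$A'$ are alternating, the result is
\[
(CU)_{ij}=-r\delta_{ij}-\sum_{q>j}b_{iq}a'_{jq}-\sum_{p<j}b_{pi}a'_{pj}
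=-r\delta_{ij}+(BA')_{ij}\,.\qedhere
\]
\end{proof}

Multiplying \eqref{eq:two} on the left by $U$ and using \eqref{eq:one},
we obtain the two-sided identity \cite[Corollary~2.4]{BL:2004}.

\begin{corollary}
\label{cor:both}
For any $U$ and any alternating $A,A'$, the data $r$ and $C$ of
Theorem~\ref{thm:two} satisfy
\[
\pushQED{\qed}
A\adj(U)^{T}A'=rU+UCU\,.\qedhere
\popQED
\]
\end{corollary}

\begin{remark}
Since $r=-\sum_{p<q}b_{pq}a'_{pq}$, we have $\tr(BA')=2r$. Taking
traces in \eqref{eq:two} then gives $\tr(CU)=(2-n)r$.
\end{remark}

Now let $K$ be a nonzero commutative ring and $X=(x_{ij})$ the generic
$(n\times n)$--matrix over $S=K[x_{ij}]$. For even $n$, the block
diagonal matrix with $n/2$ blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ is
alternating of determinant $1$, so matrices $A,A'$ as in the next
statement exist.

\begin{corollary}
\label{cor:factor}
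Let $n$ be even, let $A,A'$ be alternating $(n\times n)$--matrices of
determinant $1$ over $S$, and form $r$ and $C$ for $U=X$. Then
$\adj(X)=YZ=Y'Z'$, where
\begin{alignat*}{2}
Y&=(A')^{-1}X^{T}\,,&\qquad Z&=(r\id_{n}+C^{T}X^{T})A^{-1}\,,\\
Y'&=(A')^{-1}(r\id_{n}+X^{T}C^{T})\,,&\qquad Z'&=X^{T}A^{-1}\,,
\end{alignat*}
and $\det(Y)=\det(Z')=\det(X)$. For $n\ge4$, none of the four factors
is invertible.
\end{corollary}

\begin{proof}
The transpose of Corollary~\ref{cor:both} reads
$A'\adj(X)A=rX^{T}+X^{T}C^{T}X^{T}$. Solve for $\adj(X)$ and take out
$X^{T}$ on the left or on the right. The determinants of $Y$ and $Z'$
are clear from their definitions. For $n\ge4$, the element
$r\in I_{n-2}(X)$ lies in the proper ideal $I_{1}(X)$, and hence so do
all entries of the four factors.
\end{proof}

\begin{remark}
For $n=2$ the formulas still hold, but $C=0$ and $r=-a_{12}a'_{12}$ is
a unit, so $Z$ and $Y'$ are invertible. If one wants only a
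factorization, Theorem~\ref{thm:one} suffices: by
Remark~\ref{rem:other}, $\adj(X)=(A^{-1}X^{T})\widetilde B$.
\end{remark}

\begin{remark}
The question whether $\adj(X)$ factors is Bergman's \cite{Bergman}. He
proved that, over a domain of characteristic zero, a factorization into
noninvertible square matrices forces $n$ to be even and one factor to
have determinant $\det(X)$ up to a unit.

The statements of this section, including the formulas for $B$, $C$ and
$r$, are due to Buchweitz and Leuschke \cite{BL:2004}; see also
\cite[\S2]{BL:2007}. They pass to the generic matrix, express minors as
higher partial derivatives of $\det(X)$, and compute with the product
rule. The sum evaluated in our proof of Theorem~\ref{thm:one} occurs in
their computation as well.

Bergman \cite[\S6]{Bergman} then gave a shorter proof that some $B$
satisfies \eqref{eq:one}. He reduces to generic $X$ and $A$ over
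$\mathbb Z$ and uses the irreducibility of $\det(X)$, with unique
factorization, to see that the quotient by $\det(X)$ is a domain. There
$\adj(X)$ has rank at most one, so $\adj(X)A\adj(X)^{T}$ is divisible
by $\det(X)$, and he cancels an adjoint. He refers to \cite{BL:2004}
for the entries of $B$ and for the two-sided identity.

Lemma~\ref{lem:unit} and the device of a repeated row are classical;
for the latter, see for instance
\cite[Proposition~6.96 and Theorem~6.100]{Grinberg}. What this note
adds is the observation that they alone give both identities, with
their explicit formulas, directly over the given ring.
\end{remark}

\end{document}
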